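# MODIFIED DIAGONALS OF FINITE COVERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal bound for the vanishing of modified diagonals on a finite cover, in terms of its degree and ramification, with no assumption on the base point. We also show that for general ramification there is no bound at all in the Chow ring. This already happens for trigonal curves and for étale double covers.

## 1. Introduction

**1.1.** Let $f\colon X\to Y$ be a finite surjective morphism of degree $d$ between connected smooth projective varieties. Suppose that the modified diagonal $\Gamma^m(Y,a)$ of Gross and Schoen [8] vanishes for some point $a$, and put $b=\frac1d f^*[a]$. (All Chow groups have $\mathbb Q$-coefficients.) For which $n$ does it follow that $\Gamma^n(X,b)=0$?

O'Grady [12] conjectured that $n=2m-1$ works if $d=2$ and $a$ is a branch point. Moonen and Yin [10, Theorem 5.1] proved this for any adequate equivalence relation, assuming only that the two points over $a$ are equivalent. Voisin [16, Theorem 1.3] proved the conjecture independently. She also obtained $n=d(m-1)+1$ in every degree, in the Chow ring if $f$ is totally ramified over $a$, and unconditionally modulo algebraic equivalence. See Xu [17] for further results on cyclic covers. These results leave open what happens in the Chow ring when the hypothesis on the fibre over $a$ is dropped.

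**1.2.** This paper answers that question. Let $\mu_0$ be the partition of $d$ that describes the fibre over $a$, and let $\mu_1,\dots,\mu_r$ describe some other fibres. We attach to $\mu=(\mu_0,\dots,\mu_r)$ and $m$ an explicit number $\nu(\mu,m)$, possibly infinite. Our main result, Theorem 3.3, says that
$$\Gamma^n(X,b)=0\quad\text{for all } n\ge\nu(\mu,m),$$
over any field and for any adequate equivalence relation, and that in the Chow ring this bound is optimal, even for complex curves. The number $\nu(\mu,m)$ is finite if and only if no integer $0<c<d$ is a sum of parts of every $\mu_j$, and then it is at most $d^3(m-1)$. For $\mu_0=(d)$ it equals $d(m-1)+1$.

When $\nu(\mu,m)=\infty$, no other base point on $X$ gives a bound either. For example, let $C$ be a very general $d$-gonal curve of genus $g$, with $d\ge3$. Then $\Gamma^{d+1}$ is algebraically trivial, by Colombo and van Geemen [3] (see also [16]). We prove that in the Chow ring $\Gamma^n(C,b')\neq0$ for every zero-cycle $b'$ of degree $1$, as soon as $g\ge3(d!\,n)^3$.

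For ramified double covers and an arbitrary point $a$, the optimal bound is $4m-5$. For étale double covers there is no bound, already when $m=4$.

Two things remain undecided. We do not know whether there is a bound for étale double covers with $m=3$. Also, when $\nu(\mu,m)$ is finite, its optimality is proved for the base cycle $b$, and not for all base cycles.

**1.3.** The vanishing results, in Sections 2 and 3, come from Newton's identities. They develop ideas of [3] and [16]. Most of the work lies in proving that certain zero-cycles on powers of a curve are non-zero. Drakengren [6] has results of this kind for very general curves, whereas we need curves of fixed gonality.

In Section 4 we prove a vanishing theorem for cohomology over open subsets of a Hurwitz space. Its use of Hodge theory follows Nori [11], and its slope estimate is a genus $0$ version of one by Landesman and Litt [9]. In Section 5 we deduce a criterion for the non-vanishing of zero-cycles. The construction used there is a hands-on form of factorization homology over the unital Ran space [1], [7]. Section 6 contains the applications.

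## 2. A vanishing result for arbitrary base points

**2.1.** Let $k$ be a field and $\sim$ an adequate equivalence relation, and write $A(S)=\mathrm{CH}(S)/{\sim}$. Let $f\colon X\to Y$ be a finite surjective morphism of degree $d$ between connected smooth projective $k$-varieties of positive dimension. In this section $b$ is any zero-cycle of degree $1$ on $X$.

For a smooth projective $S$, put
$$\mathcal S(S)=\bigoplus_{n\ge0}A(S\times X^n)^{\mathfrak S_n},\qquad \mathcal S=\mathcal S(\operatorname{Spec}k).$$
To multiply elements of degrees $n$ and $n'$, pull them back to $S\times X^n\times X^{n'}$, intersect, and average over $\mathfrak S_{n+n'}$. This makes $\mathcal S(S)$ a commutative graded $\mathbb Q$-algebra, and pull-back in $S$ is a ring homomorphism. We write $\int_S\colon\mathcal S(S)\to\mathcal S$ for push-forward. If $z$ is a zero-cycle on $X$, then $z^n\in\mathcal S$ is $z\times\dots\times z$.

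Let $u=[\Delta_X]-[X]\times b\in\mathcal S(X)$. As in [16, Section 2], we have
$$\Gamma^n(X,b)=\int_Xu^n .$$
If $b$ is a point, this is the cycle of Gross and Schoen.

**2.2. Lemma.** — *(i) If $n\geq 2$ and $\Gamma^n(X,b)=0$, then $([x]-b)^{n-1}=0$ and $([x]-[x'])^{2n-3}=0$ for all $x,x'\in X(k)$.*

*(ii) Let $a\in Y(k)$ and $m\ge2$, and suppose $\Gamma^m(Y,a)=0$. Let $\mathfrak m$ be the kernel of $a^*\colon\mathcal S(Y)\to\mathcal S$. Then $\mathfrak m^m=0$, and $y^*(\mathfrak m^{m-1})=0$ for all $y\in Y(k)$.*

*Proof.* (i) Intersect $\Gamma^n(X,b)$ with $\mathrm{pr}_n^*[x]$ and push forward to $X^{n-1}$. As $b\cdot[x]=0$ on $X$, the result is $([x]-b)^{n-1}$. The second relation follows by the binomial theorem.

(ii) Let $\pi_+=[\Delta_Y]-[Y\times a]$. A homogeneous $\alpha\in\mathfrak m$, viewed as a correspondence from $Y$, satisfies $\alpha=\alpha\circ\pi_+$. So a product $\alpha_1\cdots\alpha_j$ of such elements is the symmetrization of $(\alpha_1\otimes\dots\otimes\alpha_j)\circ\pi_+^{\otimes j}\circ\Delta^{(j)}_*$, where $\Delta^{(j)}\colon Y\to Y^j$ is the diagonal. On $Y\times Y^j$ we have
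$$\pi_+^{\otimes j}\circ\Delta^{(j)}_*=\Gamma^{j+1}(Y,a)+[a]\times\Gamma^j(Y,a).$$
This is zero for $j=m$, because $\Gamma^m(Y,a)=0$ implies $\Gamma^{m+1}(Y,a)=0$ by [12, Proposition 2.4] or [10, Proposition 3.4]. For $j=m-1$ its restriction to $y$ is $([y]-[a])^{m-1}$, which is zero by (i) applied to $Y$. ∎

**2.3.** We say that $y\in Y(k)$ *has type* $(n_1,n_2,\dots)$ if $f^*[y]\sim\sum n_i[x_i]$ for some points $x_i\in X(k)$. A point may have several types. Put $p_n=f_*(u^n)\in\mathcal S(Y)$, and define
$$P(t)=\exp\Bigl(-\sum_{n\ge1}p_n\,\frac{t^n}{n}\Bigr)\in\mathcal S(Y)[[t]],\qquad P_y=y^*P .$$
If $y$ has the above type then $y^*p_n=\sum n_i([x_i]-b)^n$, and hence
$$P_y(t)=\prod_i\bigl(1-([x_i]-b)t\bigr)^{n_i}.\tag{1}$$

**2.4. Lemma.** — *The series $P$ is a polynomial of degree at most $d$.*

*Proof.* Call a cycle on $Y\times X^n$ finite if all its components are finite and surjective over $Y$. Each $p_n$ is given by a finite cycle. A product of finite cycles is a proper intersection and is again finite. A finite cycle is determined by its geometric generic fibre over $Y$, so we may compute on that fibre. There the fibre of $f$ is a cycle $[x_1]+\dots+[x_d]$, possibly with repetitions, and $P=\prod_{i=1}^d(1-([x_i]-b)t)$. ∎

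**2.5. Theorem.** — *Let $a\in Y(k)$ and $m\ge2$, and suppose $\Gamma^m(Y,a)=0$. If $P_a(t)^{1-m}$ is a polynomial of degree at most $s$, then $\Gamma^n(X,b)=0$ for all $n>d(m-1)+s$.*

*Proof.* Write $P=P_a+F$, where $F\in\mathfrak m[t]$ has degree at most $d$. Since $\mathfrak m^m=0$,
$$\log P=\log P_a+P_a^{1-m}\sum_{j=1}^{m-1}\frac{(-1)^{j-1}}{j}\,F^jP_a^{m-1-j}.$$
The second term is a polynomial of degree at most $d(m-1)+s$. The first is killed by $\int_Y$, because $\dim Y>0$. Finally, $\int_Y\log P=-\sum_n\Gamma^n(X,b)\,t^n/n$. ∎

**2.6.** *Remark.* — If $k$ is algebraically closed, such an $s$ always exists, since zero-cycles of degree $0$ are nilpotent in $\mathcal S$ by [14]. If $f^*[a]\sim d\,[x]$ and $b=[x]$, then $P_a=1$ and $s=0$. This case contains [10, Theorem 5.1] and [16, Theorem 1.3(ii), (iii)].

## 3. The optimal bound

**3.1.** *Definition.* — Let $d,m\ge2$ and put $e=m-1$. Let $\mu=(\mu_0,\dots,\mu_r)$ be a sequence of partitions $\mu_j=(\mu_{j,1},\mu_{j,2},\dots)$ of $d$. Introduce a variable $x_{j,i}$ of degree $1$ for each part, and put
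$$Q_j(t)=\prod_i(1-x_{j,i}t)^{\mu_{j,i}} .$$
Let $I_j$ be the ideal generated by the coefficients of $Q_j-Q_0$, and define the graded ring
$$R=\mathbb Q[x_{j,i}]\Big/\Bigl(\sum_i\mu_{0,i}x_{0,i},\ I_1^e,\ \dots,\ I_r^e\Bigr).$$
Let $s\le\infty$ be the degree in $t$ of $Q_0^{-e}\in R[[t]]$. We define
$$\nu(\mu,m)=d(m-1)+1+s .$$
We call $\mu$ *split* if there is an integer $0<c<d$ that is a sum of some of the parts of $\mu_j$, for every $j$.

**3.2. Proposition.** — *(i) If $\mu$ is split then $\nu(\mu,m)=\infty$. Otherwise $\nu(\mu,m)\le d^3(m-1)$.*

*(ii) If $\mu_0=(d)$ then $\nu(\mu,m)=d(m-1)+1$.*

*(iii) If $\mu=((1^d),(d))$ then $\nu(\mu,m)=d(2m-3)+1$.*

*Proof.* (i) If $\mu$ is split, choose in each $\mu_j$ parts with sum $c$. Send their variables to $d-c$ and the other variables to $-c$. This defines a homomorphism $R\to\mathbb Q$ under which $Q_0$ is not constant, so $s=\infty$.

Suppose $\mu$ is not split. Omitting partitions other than $\mu_0$ does not decrease $s$. So we may keep only $\mu_0$ and, for each $c\le d/2$, one partition in which $c$ is not a sum of parts. The latter have at most $d-1$ parts, so $R$ is now a quotient of a polynomial ring in $q\le d(d-1)$ variables by forms of degree at most $de$.

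At a complex point of $\operatorname{Spec}R$ all $Q_j$ agree, and their $d$ reciprocal roots have sum zero. If these were not all zero, the multiplicity of one of them would be an integer $c$ as in 3.1. Hence the origin is the only point, and the ideal of relations contains a regular sequence of $q$ forms of degree $de$. Thus $R$ vanishes in degrees greater than $q(de-1)$. This gives $\nu\le de+1+d(d-1)(de-1)\le d^3e$.

(ii) Here $Q_0=1$.

(iii) The coefficient of $t$ in $Q_1-Q_0$ is $-d\,x_{1,1}$. So $Q_0\equiv Q_1\equiv1$ modulo $I_1$, and $I_1^e=0$ gives $s\le d(e-1)$. Conversely, map $R$ to $\mathbb C[v]/(v^{de})$ by sending $x_{1,1}$ to $0$ and the $x_{0,i}$ to $v$ times the $d$th roots of unity. Then $Q_0^{-e}$ becomes $(1-v^dt^d)^{-e}$, which has degree $d(e-1)$. ∎

For an example without total ramification, take $\mu=((3,1),(2,2))$ and $m=2$. Then $R=\mathbb Q[x,y]/(y^2-3x^2,x^3)$ and $Q_0=1-6x^2t^2$, so $\nu=7$.

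**3.3. Theorem.** — *Let $d$, $m$ and $\mu$ be as in 3.1, and put $\nu=\nu(\mu,m)$.*

*(i) Let $f\colon X\to Y$ be as in 2.1, and let $y_0=a,y_1,\dots,y_r\in Y(k)$ have types $\mu_0,\dots,\mu_r$. Put $b=\frac1df^*[a]$. If $\Gamma^m(Y,a)=0$ in $A(Y^m)$, then $\Gamma^n(X,b)=0$ in $A(X^n)$ for all $n\ge\nu$.*

*(ii) Assume that $d\ge3$, or that $m\ge4$, or that some $\mu_j$ has a part greater than $1$. For every $2\le n<\nu$ there is a cover of complex curves satisfying the hypotheses of (i) for rational equivalence, with ramification indices exactly $\mu_j$ over $y_j$, such that $\Gamma^n(X,b)\ne0$ in $\mathrm{CH}_1(X^n)$. If $\nu=\infty$, we can arrange that $\Gamma^n(X,b')\neq0$ for every zero-cycle $b'$ of degree $1$.*

*Proof of (i).* Write $f^*[y_j]\sim\sum_i\mu_{j,i}[\mathsf x_{j,i}]$. The coefficients of $P_{y_j}-P_a$ lie in $y_j^*\mathfrak m$. By (1) and Lemma 2.2(ii), there is therefore a homomorphism
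$$R\to\mathcal S,\qquad x_{j,i}\mapsto[\mathsf x_{j,i}]-b .\tag{2}$$
It sends $Q_0$ to $P_a$, so Theorem 2.5 applies. ∎

We prove (ii) in Section 6, by finding covers for which (2) is injective up to any given degree.

## 4. A connectivity result for covers of the line

From now on the ground field is $\mathbb C$, and $\sim$ is rational equivalence.

**4.1.** Let $G$ be a finite group, and let $\gamma=(\gamma_0,\dots,\gamma_\ell)$ be a sequence of generators with product $1$. Some $\gamma_j$ may be trivial. Apply Riemann's existence theorem over an algebraic closure of $\mathbb C(\lambda_0,\dots,\lambda_\ell)$ and spread out. We obtain:

- a smooth connected affine variety $T$ with an étale map $(\lambda_0,\dots,\lambda_\ell)\colon T\to\mathbb A^{\ell+1}$, such that the graphs $D_j\subset T\times\mathbb P^1$ of the $\lambda_j$ are disjoint;
- a family of connected smooth projective curves $Z\to T$ and a $G$-cover $\varphi\colon Z\to T\times\mathbb P^1$, étale outside $D=\bigcup D_j$;
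- for each $j$, a section $\zeta_j$ of $Z$ lying over $D_j$, whose stabilizer is generated by $\gamma_j$.

To *shrink* $T$ means to replace it by a non-empty affine open subset. We call $\gamma$ *$N$-large* if, on every non-trivial irreducible representation of $G$, at least $|G|^2(3N^3+|G|)$ of the $\gamma_j$ act non-trivially.

Let $W=T\times(\mathbb P^1)^n$, with coordinates $x_1,\dots,x_n$ on the second factor. Put
$$D_{ij}=\{x_i=\lambda_j\},\qquad D_W=\sum D_{ij},\qquad\Delta=\sum_{i<i'}\{x_i=x_{i'}\},\qquad U_n=W\smallsetminus(D_W\cup\Delta).$$
The divisor $D_W$ has normal crossings, and $\Delta$ has degree $n-1$ in each variable $x_i$.

A representation $V$ of $G$ defines a local system $\mathbb L$ on $U_1$. We write $\mathcal V$ for its Deligne extension to $T\times\mathbb P^1$, with residue eigenvalues in $[0,1)$. All exterior products $\boxtimes$ are taken over $T$.

**4.2. Lemma.** — *There is a sheaf $\mathcal F$ with*
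$$\Omega^1_W(\log D_W)(-\Delta)\subset\mathcal F\subset\Omega^1_W(\log D_W)$$
*that is an iterated extension of line bundles of degree at most $1$ in each $x_i$.*

*Proof.* Taking the $d\lambda_j$-components of a form gives a map
$$\Omega^1_W(\log D_W)\to\bigoplus_j\mathcal O\Bigl(\sum_iD_{ij}\Bigr).$$
Work near a point of $W$. For each $j$, let $J$ be the set of $i$ such that $D_{ij}$ passes through this point, and put $y_i=x_i-\lambda_j$ for $i\in J$. If $c$ and $c_i$ are the coefficients of $d\lambda_j$ and $dy_i/y_i$ in a logarithmic form, its $j$th component is $c-\sum_{i\in J}c_i/y_i$. This can vanish only if $y_i$ divides $c_i$ for all $i\in J$. So the kernel consists of regular forms and equals $\bigoplus_i\mathrm{pr}_i^*\Omega^1_{\mathbb P^1}$.

A local equation of $\Delta$ is divisible by the Vandermonde determinant of the $y_i$ with $i\in J$. Every monomial of this determinant is divisible by all but one of these $y_i$. Hence the image contains $\bigoplus_j\mathcal O(\sum_iD_{ij}-\Delta)$. We take for $\mathcal F$ the inverse image of this subsheaf. ∎

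**4.3. Lemma.** — *Suppose $\gamma$ is $N$-large and $V^G=0$. After shrinking $T$, the bundle $\mathcal V$ is a sum of line bundles $\mathcal O(a)$ with $a\le-3N^3$.*

*Proof.* We may assume that $V$ is irreducible, of dimension $\rho\le|G|$. After shrinking, $\mathcal V=\bigoplus\mathcal O(a_i)$ with $a_1\ge\dots\ge a_\rho$.

Suppose $a_i-a_{i+1}\ge2$, and let $\mathcal E$ be the sum of the first $i$ summands. The connection induces an $\mathcal O$-linear map $\mathcal E\to(\mathcal V/\mathcal E)\otimes\Omega^1_{T\times\mathbb P^1}(\log D)$. It is zero by Lemma 4.2 with $n=1$. So $\mathcal E$ is preserved by the connection, which contradicts irreducibility. Hence $a_1\le a_\rho+\rho-1$.

The sum of the $a_i$ is minus the sum of all residue eigenvalues. Each $\gamma_j$ that acts non-trivially contributes an eigenvalue of at least $1/|G|$. Therefore $a_\rho\le-(3N^3+|G|)$, and the lemma follows. ∎

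**4.4.** We use the following facts from Hodge theory [5], [13]. Let $\mathbb M$ be a $\mathbb Q$-local system with finite monodromy on a smooth quasi-projective variety $U$. Then $H^i(U,\mathbb M)$ has a mixed Hodge structure with weights at least $i$. On any normal crossing compactification, $F^pH^i$ is the image of the $i$th hypercohomology of $\Omega^{\ge p}(\log)\otimes\overline{\mathcal M}$, where $\overline{\mathcal M}$ is the Deligne extension. By the weight bound and Hodge symmetry, $F^nH^{2n-1}=0$ implies $H^{2n-1}=0$.

**4.5. Theorem.** — *Suppose $\gamma$ is $N$-large and $V^G=0$. After shrinking $T$, and after any further shrinking, $H^{2n-1}(U_n,\mathbb L^{\boxtimes n})=0$ for $1\le n\le N$.*

*Proof.* The representation $V$ is a direct summand of a sum of copies of the augmentation ideal of $\mathbb C[G]$. So we may assume that it is defined over $\mathbb Q$. Shrink $T$ as in Lemma 4.3.

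For $J\subset\{1,\dots,n\}$ with $|J|\ge2$, let $\Delta_J\subset W$ be the locus where the $x_i$ with $i\in J$ coincide, and let $\Delta_{J,j}$ be the locus where they all equal $\lambda_j$. Let $\pi\colon\widetilde W\to W$ be obtained by blowing up the strict transforms of these loci in order of increasing dimension. Locally $D_W\cup\Delta$ is a product of braid arrangements, and $\pi$ is its wonderful model [4]. So $E=\widetilde W\smallsetminus U_n$ has normal crossings. Let $\widetilde{\mathcal V}$ be the Deligne extension of $\mathbb L^{\boxtimes n}$ to $\widetilde W$. We claim that
$$\pi^*\mathcal F\subset\Omega^1_{\widetilde W}(\log E)\subset\pi^*\bigl(\mathcal F(2\Delta)\bigr),\qquad\pi^*\mathcal V^{\boxtimes n}\subset\widetilde{\mathcal V}\subset\pi^*\bigl(\mathcal V^{\boxtimes n}(\Delta)\bigr).\tag{3}$$

These sheaves are locally free, and in each chain they agree outside $\pi^{-1}\Delta$. So it suffices to check (3) at the generic point of a component of $\pi^{-1}\Delta$. There $\pi$ is the blow-up of a single centre $\{y_1=\dots=y_c=0\}$. The logarithmic forms are generated by $\pi^*\Omega^1_W$, by $dy_1/y_1$ and by the $d(y_i/y_1)$, so they lie in $\pi^*(\Omega^1_W(\Delta))$. With Lemma 4.2 this gives the first chain. The residue eigenvalues of $\pi^*\mathcal V^{\boxtimes n}$ are zero if the centre is $\Delta_J$, and lie in $[0,|J|)$ if it is $\Delta_{J,j}$. In the latter case $\pi^*\Delta$ has multiplicity $\binom{|J|}2\ge|J|-1$. This gives the second chain.

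For $a\ge0$ consider the complex
$$K_a^\bullet=\Omega^\bullet_{\widetilde W}(\log E)\otimes\widetilde{\mathcal V}\otimes\pi^*\mathcal O(a\Delta).$$
Its restriction to $U_n$ is the de Rham complex of $\mathbb L^{\boxtimes n}$. Put $a_p=p^2-n^2$, so that $a_{p+1}=a_p+2p+1$. By (3), for $n\le p\le2n-1$ the inclusion $K^p_{a_p}\subset K^p_{a_{p+1}}$ factors through $\pi^*\mathcal E_p$, where
$$\mathcal E_p=\textstyle\bigwedge^p\mathcal F\otimes\mathcal V^{\boxtimes n}(a_{p+1}\Delta).$$
This bundle is an iterated extension of line bundles whose degree in each $x_i$ is at most $p+3n^2(n-1)-3N^3<0$. Since $T$ is affine and $R\pi_*\mathcal O=\mathcal O$, we get $H^q(\widetilde W,\pi^*\mathcal E_p)=0$ for $q<n$. In particular, the map
$$H^{2n-1-p}(K^p_{a_p})\to H^{2n-1-p}(K^p_{a_{p+1}})$$
is zero. So the image of $\mathbb H^{2n-1}(K_{a_p}^{\ge p})$ in $\mathbb H^{2n-1}(K_{a_{p+1}}^{\ge p})$ comes from $\mathbb H^{2n-1}(K_{a_{p+1}}^{\ge p+1})$.

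Choose a normal crossing compactification of $U_n$ that contains $\widetilde W$. By 4.4, a class in $F^nH^{2n-1}(U_n,\mathbb L^{\boxtimes n})$ comes from $\mathbb H^{2n-1}(K_0^{\ge n})$. Applying the previous step $n$ times, we see that it comes from $\mathbb H^{2n-1}(K_{3n^2}^{\ge2n})$, which is zero. So $F^nH^{2n-1}=0$, and we conclude by 4.4. ∎

## 5. A non-vanishing result for zero-cycles

**5.1.** We keep the notation of 4.1. Suppose we are given:

- a finite-dimensional local commutative $\mathbb C$-algebra $\Lambda$;
- a finite free commutative $\Lambda$-algebra $B$ on which $G$ acts, with $B^G=\Lambda$;
- for each $j$, a homomorphism of $\Lambda$-algebras $\varepsilon_j\colon B\to\Lambda$ that is fixed by $\gamma_j$;
- a subgroup $H\subset G$ and an element $v\in B^H$.

Put $\mathcal X=Z/H$. A *special point* of $\mathcal X$ is a section $x$ that is the image of some $g\zeta_j$ with $g\in G$. Its *value* is $\operatorname{val}(x)=\varepsilon_j(g^{-1}v)\in\Lambda$, which does not depend on the choice of $g$.

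**5.2. Theorem.** — *Suppose $\gamma$ is $N$-large, and let $X$ be a very general fibre of $\mathcal X\to T$. Let $x_1,\dots,x_q$ be the special points, and let $F$ be a homogeneous polynomial over $\mathbb Q$ of degree at most $N$. If $F(\operatorname{val}x_1,\dots,\operatorname{val}x_q)\ne0$ in $\Lambda$, then $F([x_1],\dots,[x_q])\ne0$ in $\mathcal S$.*

For the proof we construct two sheaves. We use the classical topology, and all sheaves and tensor products are over $\Lambda$. Every projection to $T$ is denoted by $p$.

**5.3.** The dual $B^\vee=\operatorname{Hom}_\Lambda(B,\Lambda)$ is a cocommutative coalgebra. The comultiplication sends $\varepsilon_j$ to $\varepsilon_j\otimes\varepsilon_j$, and the counit sends it to $1$.

Let $\mathcal C$ be the sheaf on $T\times\mathbb P^1$ whose sections over $O$ are the $G$-equivariant locally constant maps $\varphi^{-1}(O)\to B^\vee$ that take values in $\Lambda\varepsilon_j$ along $\zeta_j$. It is a sheaf of coalgebras, with stalks isomorphic to $B^\vee$ outside $D$ and to $\Lambda\varepsilon_j$ on $D_j$. The counit $\mathcal C\to\Lambda$ is surjective, and it is bijective along $D$.

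Since $\Lambda$ is local, $B/\Lambda\cong V\otimes_{\mathbb C}\Lambda$ for a representation $V$ with $V^G=0$. So the kernel $\mathcal K$ of the counit is the extension by zero of $\mathbb L^\vee\otimes_{\mathbb C}\Lambda$.

Let $T'\subset T$ be an open ball and $O\subset\mathbb P^1$ an open disc. We call $T'\times O$ *good* if it misses $D$, or if it meets exactly one $D_j$ and $\lambda_j(T')\subset O$. In that case $\mathcal C(T'\times O)$ is a coalgebra, isomorphic to $B^\vee$ or $\Lambda\varepsilon_j$ respectively.

**5.4.** Let $M_N$ be the set of functions $w\colon\mathbb P^1(\mathbb C)\to[0,1]$ that are non-zero in at most $N$ points. We give it the Hausdorff metric of the compact sets $\{(x,s):0\le s\le w(x)\}$. The map
$$(\mathbb P^1\times[0,1])^N\to M_N,\qquad(x_i,s_i)_i\mapsto\max_is_i\mathbf 1_{x_i}$$
is continuous and surjective, so $M_N$ is compact. Scaling shows that it is contractible. It is filtered by the closed subsets $M_n$, with $M_0$ a point and
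$$M_n\smallsetminus M_{n-1}=\bigl(\mathrm{Conf}_n\times(0,1]^n\bigr)/\mathfrak S_n ,$$
where $\mathrm{Conf}_n\subset(\mathbb P^1)^n$ is the set of $n$-tuples of distinct points.

We now define a sheaf $\mathcal G$ on $T\times M_N$ with stalks
$$\mathcal G_{(\xi,w)}=\bigotimes_{x\in w^{-1}(1)}\mathcal C_{(\xi,x)}.\tag{4}$$
Consider pairs $(T',O)$, where $O$ is a finite, possibly empty, disjoint union of discs $O_i$ such that each $T'\times O_i$ is good. Put $\mathcal C(T',O)=\bigotimes_i\mathcal C(T'\times O_i)$. If $(T'',O')$ is contained in $(T',O)$, there is a map $\mathcal C(T',O)\to\mathcal C(T'',O')$. On the $i$th factor it is the iterated comultiplication indexed by the discs of $O'$ inside $O_i$, followed by restriction. (If there are no such discs, it is the counit.) These maps are transitive, by the coalgebra axioms.

The set $\langle T',O\rangle=T'\times\{w:w^{-1}(1)\subset O\}$ is open in $T\times M_N$. Let $\mathcal G$ be the sheaf associated with the presheaf
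$$\Omega\mapsto\varinjlim_{\Omega\subset\langle T',O\rangle}\mathcal C(T',O).$$
Among the pairs with $(\xi,w)\in\langle T',O\rangle$, those for which $O$ consists of one small disc around each point of $w^{-1}(1)$ are cofinal. This proves (4).

Let $\widetilde{\mathcal C}$ be the sheaf on $T\times\mathbb P^1\times(0,1]$ obtained by pulling back $\mathcal C$ and dividing by $\mathcal K$ on the open set $s<1$. It is an extension of the constant sheaf $\Lambda$ by a copy of $\mathcal K$ supported on $s=1$. For $n\le N$ let $\kappa_n\colon T\times(\mathbb P^1\times(0,1])^n\to T\times M_N$ be the natural map. There is a morphism
$$\kappa_n^*\mathcal G\to\widetilde{\mathcal C}^{\boxtimes n}.\tag{5}$$
On a stalk, it applies to the factor of $x$ in (4) the comultiplication indexed by $\{i:x_i=x,\ s_i=1\}$. The coalgebra axioms show that this takes the section defined by an element of $\mathcal C(T',O)$ to a section. The morphism (5) is an isomorphism where the $x_i$ are distinct.

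**5.5.** The counits define a morphism $\mathcal G\to\Lambda$. As $M_N$ is compact and contractible, we obtain a morphism
$$\eta\colon Rp_*\mathcal G\to Rp_*\Lambda=\Lambda_T$$
in the derived category of $T$. Let $\xi\mapsto w_\xi$ be a continuous section of $p$ with $w_\xi^{-1}(1)\subset\{\lambda_0(\xi),\dots,\lambda_\ell(\xi)\}$. The counit identifies the restriction of $\mathcal G$ to this section with $\Lambda_T$. By naturality, *the restriction map $Rp_*\mathcal G\to\Lambda_T$ of any such section equals $\eta$.*

**5.6. Lemma.** — *If $T$ is as in Theorem 4.5, then $c\,\eta\ne0$ for every non-zero $c\in\Lambda$.*

*Proof.* Use the section $w=0$. It gives a distinguished triangle
$$L\to Rp_*\mathcal G\xrightarrow{\ \eta\ }\Lambda_T\to L[1],$$
in which $L$ is an iterated extension of the complexes $L_n=Rp_!\bigl(\mathcal G|_{T\times(M_n\smallsetminus M_{n-1})}\bigr)$ for $1\le n\le N$. If $c\,\eta=0$, multiplication by $c$ on $\Lambda_T$ factors through $L[1]$. So it suffices to show that $\operatorname{Hom}(L_n[1],\Lambda_T)=0$ for all these $n$.

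By (5), $L_n$ is a direct summand of $Rp_!$ of the sheaf $\widetilde{\mathcal C}^{\boxtimes n}$ on $T\times\mathrm{Conf}_n\times(0,1]^n$. A constant sheaf on $(0,1]$ has no compactly supported cohomology, so only the subsheaf $\mathcal K^{\boxtimes n}$ on $s_1=\dots=s_n=1$ contributes. Hence $L_n$ is a direct summand of $Rp_!$ of the local system $(\mathbb L^\vee)^{\boxtimes n}\otimes_{\mathbb C}\Lambda$ on $U_n$. The map $U_n\to T$ is smooth of relative dimension $n$. By Verdier duality, $\operatorname{Hom}(L_n[1],\Lambda_T)$ is therefore a direct summand of $H^{2n-1}(U_n,\mathbb L^{\boxtimes n})\otimes_{\mathbb C}\Lambda$. This is zero by Theorem 4.5. ∎

*Proof of Theorem 5.2.* Let $n=\deg F$, and let $T$ be as in Theorem 4.5. Let $\psi\colon\mathcal X\to T\times\mathbb P^1$ be the projection. Evaluation at $v$ gives a morphism $\mathcal C\to\psi_*\Lambda$. Combining it with the restriction of (5) to $s_1=\dots=s_n=1$, we get
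$$Rp_*\mathcal G\to Rp_*\mathcal C^{\boxtimes n}\to Rp_*\Lambda_{\mathcal X^n},$$
where $\mathcal X^n$ is the fibre power over $T$. By Verdier duality this gives a linear map
$$\Phi\colon H^{2n}(\mathcal X^n,\Lambda)=\operatorname{Hom}(Rp_*\Lambda_{\mathcal X^n},\Lambda_T)\to\operatorname{Hom}(Rp_*\mathcal G,\Lambda_T).$$
Under the first identification, the class of a section of $\mathcal X^n$ is the restriction map to that section.

Consider a section $(x_{i_1},\dots,x_{i_n})$ consisting of special points. Its image under $\Phi$ factors through the restriction of $\mathcal G$ to a section as in 5.5. Since comultiplication sends $\varepsilon_j$ to $\varepsilon_j\otimes\varepsilon_j$, we find
$$\Phi[(x_{i_1},\dots,x_{i_n})]=\operatorname{val}(x_{i_1})\cdots\operatorname{val}(x_{i_n})\cdot\eta .$$
So $\Phi$ sends the class of the cycle $F([x_1],\dots,[x_q])$ on $\mathcal X^n$ to $F(\operatorname{val}x_1,\dots,\operatorname{val}x_q)\,\eta$. By Lemma 5.6, this cycle has a non-zero cohomology class, and this remains true after any further shrinking of $T$.

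The points of $T$ over which a given cycle is rationally trivial form a countable union of closed subvarieties. If this union is all of $T$, the cycle is rationally trivial over a non-empty open subset of $T$; see [2] and [15, Section 3.1]. We have just excluded this. As there are only countably many $F$, the theorem follows. ∎

## 6. Sharpness of the bounds

We start with two applications of Theorem 5.2 in which $\Lambda=\mathbb C$.

**6.1. Theorem.** — *Let $n\ge2$.*

*(i) Let $d\ge3$ and $g\ge3(d!\,n)^3$. If $X$ is a very general $d$-gonal curve of genus $g$, then $\Gamma^n(X,b')\ne0$ for every zero-cycle $b'$ of degree $1$.*

*(ii) There is a connected étale double cover of curves $X\to Y$ and a point $a\in Y$ such that $\Gamma^m(Y,a)=0$ for all $m\ge4$, while $\Gamma^n(X,b')\ne0$ for every zero-cycle $b'$ of degree $1$.*

*Proof.* Put $N=2n$. In both cases we construct data as in 5.1, with $\gamma$ being $N$-large, for which there are special points $x,x'$ of values $1$ and $0$. Theorem 5.2 then gives $([x]-[x'])^{2n}\ne0$, and we conclude by Lemma 2.2(i).

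(i) Take $G=\mathfrak S_d$, and let $\gamma$ consist of $2g+2d-2$ transpositions. A transposition acts non-trivially on every non-trivial irreducible representation, and $2g\ge(d!)^2(24n^3+d!)$. So $\gamma$ is $N$-large.

Let $B$ be the algebra of functions on $\{1,\dots,d\}$. As $d\ge3$, each $\gamma_j$ fixes a letter, and we let $\varepsilon_j$ be evaluation at this letter. Let $H$ be the stabilizer of $1$, and let $v$ be the characteristic function of $\{1\}$. Both values $0$ and $1$ occur, because $G$ is transitive. Finally, $T$ dominates the Hurwitz space of simply branched covers of degree $d$ and genus $g$, since that space is irreducible.

(ii) Take $G=\mathfrak A_4$, and let $\gamma$ consist of sufficiently many $3$-cycles. The conjugates of a $3$-cycle generate $G$, so $\gamma$ is $N$-large. Let $B$ be the algebra of functions on $\{1,2,3,4\}$, and let $\varepsilon_j$ be evaluation at the letter fixed by $\gamma_j$. Take $H=\langle(12)(34)\rangle$, and let $v$ be the characteristic function of $\{1,2\}$.

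Let $Y$ be the quotient of the fibre of $Z$ by the Klein four-group. Then $X\to Y$ is étale of degree $2$. The map $Y\to\mathbb P^1$ has degree $3$ and is totally ramified at the point $a$ over $\lambda_0$. Since $\Gamma^2(\mathbb P^1,\lambda_0)=0$, Theorem 2.5 gives $\Gamma^m(Y,a)=0$ for $m\ge4$. ∎

For the finite values of $\nu(\mu,m)$ we need nilpotents in $\Lambda$.

**6.2. Proposition.** — *In the situation of 3.1, suppose some $\mu_j$ has a part greater than $1$. For every $N$ there is a cover of complex curves $X\to Y$ of degree $d$, with points $y_0=a,y_1,\dots,y_r$ over which the ramification indices are $\mu_0,\dots,\mu_r$, such that $\Gamma^m(Y,a)=0$ and (2) is injective in degrees at most $N$.*

*Proof.* Let $\omega$ be a primitive $e$th root of unity. Start from $(R/R_{>N})\otimes\mathbb C$. For all $j\ge1$ and all non-zero $h\in\mathbb Z/e$, adjoin universally a factorization
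$$Q_0+\omega^h(Q_j-Q_0)=\prod_{i=1}^d(1-c_{j,h,i}\,t).$$
The resulting ring $\Lambda$ is finite free over $(R/R_{>N})\otimes\mathbb C$, so $R\to\Lambda$ is injective in degrees at most $N$. It is local, since it is generated by nilpotent elements.

Put $z(t)=z_1t+\dots+z_dt^d$ and $B_0=\Lambda[z_1,\dots,z_d]/(z_1,\dots,z_d)^e$. Let $B$ be obtained from $B_0$ by adjoining universally, for all $h\in\mathbb Z/e$, a factorization
$$Q_0+\omega^hz(t)=\prod_{i=1}^d(1-v_{h,i}\,t).$$
The group $G=\mathfrak S_d^e\rtimes\mathbb Z/e$ permutes the set $\Sigma=\mathbb Z/e\times\{1,\dots,d\}$. It acts on $B$ by permuting the $v_{h,i}$, where the generator $\tau\colon(h,i)\mapsto(h+1,i)$ of $\mathbb Z/e$ multiplies $z(t)$ by $\omega$. By the theorem on symmetric polynomials, $B$ is free over $B_0$ and its $\mathfrak S_d^e$-invariants are $B_0$. The $\tau$-invariants of $B_0$ are $\Lambda$. So $B^G=\Lambda$.

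Choose $\sigma_j\in\mathfrak S_d$ of cycle type $\mu_j$, and view it as an element of the factor $h=0$ of $G$. Write $x_j(i)$ for the variable of $R$ that belongs to the cycle of $\sigma_j$ containing $i$. We make the following choices.

- Put $\gamma_0=\sigma_0\tau$. Let $\varepsilon_0$ send $z(t)$ to $0$ and every $v_{h,i}$ to $x_0(i)$.
- For $1\le j\le r$ put $\gamma_j=\sigma_j$. Let $\varepsilon_j$ send $z(t)$ to $Q_j-Q_0$, send $v_{0,i}$ to $x_j(i)$, and send $v_{h,i}$ to $c_{j,h,i}$ for $h\neq0$. This is well defined because $I_j^e=0$.

Each $\varepsilon_j$ is fixed by $\gamma_j$. Moreover $\tau$ fixes $\varepsilon_0$. By our assumption on $\mu$, some transposition in the factor $h=0$ fixes some $\varepsilon_j$. By conjugation, every transposition $\theta$ in this factor fixes a homomorphism $B\to\Lambda$.

Continue the sequence $\gamma_0,\dots,\gamma_r$ with $\gamma_r^{-1},\dots,\gamma_0^{-1}$, and then with many copies of the pair $(\tau,\tau^{-1})$ and of each pair $(\theta,\theta)$. As $\tau$ and the $\theta$ generate $G$, we obtain an $N$-large sequence. Each of its entries fixes a homomorphism $B\to\Lambda$. Let $H$ be the stabilizer of $(0,1)\in\Sigma$, let $v=v_{0,1}$, and take $X$ as in Theorem 5.2.

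Let $Y$ be the quotient of the corresponding fibre of $Z$ by $\mathfrak S_d^e$. Then $X\to Y$ has degree $d$. The map $Y\to\mathbb P^1$ has degree $e$ and is totally ramified at the point $a$ over $\lambda_0$. So $\Gamma^m(Y,a)=0$ by Theorem 2.5.

The points of $X$ over $\lambda_j$ correspond to the orbits of $\gamma_j$ on $\Sigma$. The ramification index over $\mathbb P^1$ is the length of the orbit, and the orbit of $(h,i)$ has value $\varepsilon_j(v_{h,i})$. The orbits of $\gamma_0$ have lengths $e\mu_{0,i}$. For $1\le j\le r$, let $y_j\in Y$ be the point over $\lambda_j$ that corresponds to $\{0\}\times\{1,\dots,d\}$. Then for $0\le j\le r$ we have
$$f^*[y_j]=\sum_i\mu_{j,i}[\mathsf x_{j,i}],\qquad\operatorname{val}(\mathsf x_{j,i})=x_{j,i}.$$
The cycle $b$ has value $\frac1d\sum_i\mu_{0,i}x_{0,i}=0$. So $[\mathsf x_{j,i}]-b$ has value $x_{j,i}$, and Theorem 5.2 gives the injectivity of (2). ∎

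*Proof of Theorem 3.3(ii).* First suppose that all $\mu_j$ equal $(1^d)$. If $d=2$ then $m\ge4$, and Theorem 6.1(ii) applies. If $d\ge3$ we append the partition $(2,1^{d-2})$, which leaves $\mu$ split. So we may assume that some $\mu_j$ has a part greater than $1$.

Now append $\mu_{r+1}=(1^d)$. Let $R'$ be the ring of the longer sequence, and call its new variables $x_1,\dots,x_d$. Take a cover as in Proposition 6.2 for this sequence and $N=2n$. By Lemma 2.2(i), it suffices to prove two claims:

- if $\nu=\infty$, some difference $x_i-x_{i'}$ is not nilpotent in $R'$;
- if $\nu<\infty$, then $x_1^{n-1}\ne0$ in $R'$.

If $\nu=\infty$, the longer sequence is split. The homomorphism $R'\to\mathbb Q$ from the proof of 3.2(i) takes both values $d-c$ and $-c$ on the $x_i$. This proves the first claim.

Suppose $\nu<\infty$, and write $Q_{r+1}-Q_0=z(t)=z_1t+\dots+z_dt^d$. Then $R'$ is free over $R[z_1,\dots,z_d]/(z_1,\dots,z_d)^e$, with a basis that contains $1,x_1,\dots,x_1^{d-1}$. If $x_1^q=0$, the polynomial $\prod_i(y-x_i)$ therefore divides $y^q$. So
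$$Q_{r+1}^{-1}=\sum_{j=0}^{e-1}(-z(t))^j\,Q_0^{-j-1}$$
is a polynomial in $t$ of degree at most $q-d$. The coefficient of the monomial $z_d^{e-1}$ is $\pm t^{d(e-1)}Q_0^{-e}$, which has degree $d(e-1)+s$. Hence $q\ge de+s=\nu-1>n-1$. This proves the second claim. ∎

Finally we return to double covers. The étale case is Theorem 6.1(ii). For ramified covers we can also say something about other base cycles.

**6.3. Corollary.** — *Let $m\ge2$.*

*(i) If $f\colon X\to Y$ is a ramified double cover and $\Gamma^m(Y,a)=0$ for some point $a$, then $\Gamma^{4m-5}(X,\frac12f^*[a])=0$.*

*(ii) There is such a cover of curves, with involution $\sigma$, for which $\Gamma^{4m-6}(X,b')\neq0$ for all $\sigma$-invariant $b'\in\mathrm{CH}_0(X)$ of degree $1$, and $\Gamma^n(X,b')\ne0$ for all $2\le n\le3m-4$ and all $b'$ of degree $1$.*

*Proof.* Part (i) follows from Theorem 3.3(i) and Proposition 3.2(iii).

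For (ii), apply Proposition 6.2 to $\mu=((1,1),(2),(1,1),(1,1))$ with $N=6e$. Put $w=v_0^2$ and $z_j=v_j^2-w$, and map $R$ to
$$\mathbb Q[v_0,v_2,v_3]/(w^e,z_2^e,z_3^e)$$
by $x_{1,1}\mapsto0$ and $(x_{j,1},x_{j,2})\mapsto(v_j,-v_j)$ for $j=0,2,3$. In this ring $v_2^{4e-3}$ is a positive multiple of $v_2(wz_2)^{e-1}$, and $(v_2+v_3)^{6e-4}$ is a positive multiple of $v_2v_3(wz_2z_3)^{e-1}$. Both are non-zero. So the points $x=\mathsf x_{2,1}$ and $x'=\mathsf x_{3,2}$ satisfy
$$([x]-[\sigma x])^{4m-7}\ne0,\qquad([x]-[x'])^{6m-10}\ne0 .$$
If $b'$ is $\sigma$-invariant, the first cycle is the image of $([x]-b')^{4m-7}$ under $(1-\sigma_*)^{\otimes(4m-7)}$. Both assertions now follow from Lemma 2.2(i). ∎

With a ramification point as base point, the bound $4m-5$ can also be obtained by combining Proposition 3.10 and Theorem 5.1 of [10]. Part (ii) shows that it is optimal there too. It also shows that for $m\ge3$ no choice of base cycle restores the bound $2m-1$.

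## References

[1] A. Beilinson, V. Drinfeld, *Chiral algebras.* Amer. Math. Soc. Colloq. Publ. 51, 2004.

[2] S. Bloch, V. Srinivas, *Remarks on correspondences and algebraic cycles.* Amer. J. Math. 105 (1983), 1235–1253.

[3] E. Colombo, B. van Geemen, *Note on curves in a Jacobian.* Compositio Math. 88 (1993), 333–353.

[4] C. De Concini, C. Procesi, *Wonderful models of subspace arrangements.* Selecta Math. (N.S.) 1 (1995), 459–494.

[5] P. Deligne, *Théorie de Hodge, II.* Publ. Math. IHÉS 40 (1971), 5–57.

[6] L. Drakengren, *A nonvanishing zero-cycle on the $n$-fold product of a very general curve.* arXiv:2612.34303.

[7] D. Gaitsgory, *The Atiyah–Bott formula for the cohomology of the moduli space of bundles on a curve.* arXiv:1505.02331.

[8] B. Gross, C. Schoen, *The modified diagonal cycle on the triple product of a pointed curve.* Ann. Inst. Fourier 45 (1995), 649–679.

[9] A. Landesman, D. Litt, *Geometric local systems on very general curves and isomonodromy.* arXiv:2202.00039.

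[10] B. Moonen, Q. Yin, *Some remarks on modified diagonals.* Commun. Contemp. Math. 18 (2016), 1550009; arXiv:1405.1646.

[11] M. Nori, *Algebraic cycles and Hodge theoretic connectivity.* Invent. Math. 111 (1993), 349–373.

[12] K. O'Grady, *Computations with modified diagonals.* Rend. Lincei Mat. Appl. 25 (2014), 249–274.

[13] K. Timmerscheidt, *Mixed Hodge theory for unitary local systems.* J. reine angew. Math. 379 (1987), 152–171.

[14] V. Voevodsky, *A nilpotence theorem for cycles algebraically equivalent to zero.* Internat. Math. Res. Notices (1995), 187–198.

[15] C. Voisin, *Chow rings, decomposition of the diagonal, and the topology of families.* Ann. of Math. Studies 187, 2014.

[16] C. Voisin, *Some new results on modified diagonals.* Geom. Topol. 19 (2015), 3307–3343.

[17] Z. Xu, *On motivic multiplicativity of cyclic covers.* arXiv:2611.01008.
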